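\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Prob{\mathbb{P}}
\def\A{\mathcal{A}}
\def\one{\mathbf{1}}

\begin{document}

\title[Three primes from a set of almost optimal size]{Every odd number greater than $1$ is the sum of at most three primes from a set of almost optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a set of primes with $O(x^{1/3}(\log\log x)^{2/3})$ elements up to $x$ such that every odd number greater than $1$ is the sum of at most three of its elements. This strengthens the five primes theorem of Tao and the three primes theorem of Helfgott, and improves the bound $O((x\log x)^{1/3})$ obtained by Wirsing in 1986. Any such set has $\gg x^{1/3}$ elements up to $x$. In place of a random set of primes, we use a digit construction in which two of the summands lie in translates of fixed prime patterns, while the third is chosen by a covering argument. The result is unconditional.
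\end{abstract}

\maketitle

\section{Introduction}

Vinogradov \cite{vinogradov} proved that every large odd number is the sum of three primes. For statements without exceptions, Ramar\'e \cite{ramare} showed that six primes suffice for every even number, and Tao \cite{tao} showed that five suffice for every odd number greater than $1$. The odd case was then settled completely.

\begin{theorem}[Helfgott \cite{helfgott}]\label{helf}
Every odd number greater than $1$ is the sum of at most three primes.
\end{theorem}

The example of $27$ shows that the number of summands cannot be lowered further. The theorem is nevertheless far from sharp in another respect. There are about $x^3/\log^3 x$ triples of primes up to $x$, and only about $x/2$ odd numbers for them to represent. Write $\A(x)$ for the number of elements of a set $\A$ up to $x$.

\begin{problem}[Thin odd Goldbach problem]\label{prob}
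How slowly can $\A(x)$ grow, if $\A$ is a set of primes and every odd number greater than $1$ is the sum of at most three elements of $\A$?
\end{problem}

Counting triples gives the lower bound
\begin{equation}\label{lower}
\A(x) \geq (3x)^{1/3}-O(1).
\end{equation}
Motivated by work of Erd\H{o}s and Nathanson \cite{en} on sums of squares, Wirsing \cite{wirsing} obtained a set with
\begin{equation}\label{wirs}
\A(x) \ll (x\log x)^{1/3}.
\end{equation}
His set represents all large odd numbers, and Theorem \ref{helf} lets one represent the others by adding finitely many primes. T\'afula \cite{tafula} has refined this by arranging that the number of representations of $N$ is $\asymp \log N$. More explicit but much larger sets have been found by Balog and Friedlander \cite{bf} and by Basak, Bhat, Dong and Zaharescu \cite{bbdz}; see also Granville \cite{granville} for a conditional binary analogue. As far as we know, the order of magnitude in \eqref{wirs} has not been improved.

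The logarithm in \eqref{wirs} is the price of independent random choices. If primes are retained at random in such a way that an odd number near $x$ has $\lambda$ representations on average, then one expects it to be missed with probability about $e^{-\lambda}$. To miss no number at all, one has to take $\lambda \gg \log x$. Our main result replaces this factor $\log x$ with $(\log\log x)^2$.

\begin{theorem}\label{main}
There is a set $\A$ of primes with
$$ \A(x) \ll x^{1/3} (\log\log x)^{2/3} \qquad (x \geq 3) $$
such that every odd number greater than $1$ is the sum of at most three elements of $\A$.
\end{theorem}

This answers Problem \ref{prob} up to the factor $(\log\log x)^{2/3}$. We have not been able to decide whether the order of magnitude in \eqref{lower} can be attained. Theorem \ref{main} will follow from Theorem \ref{helf} and the next statement, which concerns a single scale.

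\begin{theorem}[Single scale covering]\label{scale}
For every sufficiently large $X$, there is a set of $O(X^{1/3}(\log\log X)^{2/3})$ primes in $(X,9X]$ such that every odd number in $(7X,9X]$ is the sum of three of them.
\end{theorem}

We now describe the proof. For arbitrary integers, the bases of Raikov \cite{raikov} and St\"ohr \cite{stohr} attain the order $x^{1/3}$ by sharing the digits of $N$ among the three summands. A summand can be moved to a prime by altering digits below those that it supplies. This option is not available to the summand that supplies the lowest digits, which would have to run through an entire arithmetic progression. Four devices are used to get around this.

The first is to let two of the summands run through translates of fixed sets $S_1,S_2$, each consisting of about $k \asymp \log X/\log\log X$ primes. The pigeonhole principle provides such sets with very many translates inside the primes, as in the work of Pomerance, S\'ark\"ozy and Stewart \cite{pss} on sumsets of primes. The third summand then only has to cover the lowest digits by translates of $S_1+S_2$. As in the covering arguments of Lorentz \cite{lorentz} and Erd\H{o}s \cite{erdos}, the loss is the logarithm of the size of the tile, which is $O(\log\log X)$.

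For this to be efficient, the set of lowest digits must be nearly invariant under $S_1+S_2$. The second device is a digit system with this property (Proposition \ref{digits}). It is built by a random tiling in the spirit of Ornstein and Weiss \cite{ow}.

With only three summands, these patterns are too small to finish the proof. There may be values of $n$ for which $n-S_1-S_2$ contains no prime at all, and each of them affects about $X^{2/3}$ values of $N$. The third device is to attach a small reserve of random primes to each translate of $S_1$ and $S_2$, which deals with all of these $N$ together.

The reserves account for most of the primes used by the first two summands, and the fourth device keeps them small. We work in residue classes to a modulus $W$ with many small prime factors, as in Green \cite{green}. This raises the density of the primes to about $1/k$, and makes the reserves much less likely to fail. Treating the classes separately would be far too expensive, so we also need a basis of optimal size inside the reduced residues modulo $W$ (Lemma \ref{modW}).

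The analytic inputs are Vinogradov's exponential sum estimate, the prime number theorem in progressions, the upper bound sieve, and a restriction estimate of Green and Tao \cite{gt}.

\section{Notation}\label{notation-sec}

The letters $p$ and $\ell$ denote primes. We write $\phi$ for the Euler function, $\omega(n)$ for the number of distinct prime factors of $n$, and $\one$ for an indicator. We put $\vartheta(n) := \log n$ if $n$ is prime and $\vartheta(n) := 0$ otherwise. With $e(x) := e^{2\pi i x}$, the Fourier transform of a finitely supported function on $\Z$ is $\hat f(\alpha) := \sum_n f(n)e(n\alpha)$, and $\|\cdot\|_t$ is the norm of $L^t(\R/\Z)$. Sums and differences of sets have their usual meaning. An interval of integers is identified with its image in a cyclic group.

Throughout, $X$ is sufficiently large, $o(1)$ refers to $X \to \infty$, and
$$ L := \log X, \qquad L_2 := \log\log X, \qquad k := \left\lfloor \frac{L}{100L_2} \right\rfloor. $$
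Implied constants are absolute unless indicated otherwise. The letter $c$ denotes a positive absolute constant that may change from line to line.

We next fix the modulus $W$. By the theorems of Landau and Page \cite[Chapters 14 and 20]{davenport}, at most one real primitive character $\chi$, of conductor $r_* \leq e^{\sqrt L}$, has an $L$-function with a real zero $\beta_* > 1-c/\sqrt L$. Moreover
\begin{equation}\label{pnt}
\sum_{\substack{n \leq y\\ n \equiv a \ (s)}} \vartheta(n) = \frac{1}{\phi(s)}\left( y - \one_{r_*|s}\, \chi(a) \frac{y^{\beta_*}}{\beta_*} \right) + O(Xe^{-c\sqrt L})
\end{equation}
for $s \leq e^{\sqrt L}$, $(a,s)=1$ and $X \leq y \leq 9X$, where the term involving $\chi$ is omitted if there is no such character. Put
$$ w := L^{1/10}, \qquad W_0 := \prod_{\ell \leq w} \ell. $$

If $\chi$ does not exist, set $D := 1$. If it does, then the bound $1-\beta_* \gg r_*^{-1/2}(\log r_*)^{-2}$ from \cite[Chapter 14]{davenport} gives $r_* \geq L^{9/10}$. Now $r_*$ is at most four times the product of its prime factors, and the product of all primes up to $L_2/2$ is at most $4^{L_2/2} \leq L^{7/10}$. Hence the product of the primes $\ell | r_*$ with $\ell > L_2/2$ exceeds $w$. Let $D$ be the least divisor of this product with $D \geq w$. By minimality, $(L_2/2)^{\omega(D)-1} < w$. In either case $\omega(D) = o(L_2)$, and so
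\begin{equation}\label{Dsmall}
\sum_{\ell | D} \frac1\ell = o(1), \qquad 2^{\omega(D)} = L^{o(1)}.
\end{equation}
We define
$$ W := \frac{W_0}{(W_0,D)}, \qquad Z := \frac XW, \qquad \rho := \frac{W}{\phi(W)L}. $$
Every prime up to $L_2/2$ divides $W$. We have $W \leq W_0 \leq 4^w$, and Mertens' theorem gives
\begin{equation}\label{rho}
\rho \asymp L_2/L \asymp 1/k.
\end{equation}
For a reduced class $b$ modulo $W$, let $P_b$ be the set of primes $p \in (X,2X]$ with $p \equiv b \ (W)$. Since $r_*$, if it exists, does not divide $W$, we see from \eqref{pnt} that
\begin{equation}\label{Pb}
|P_b| = (1+o(1))\rho Z.
\end{equation}

\begin{remark}
The zero-free half-plane announced in \cite{openai} rules out $\chi$ for large $X$. We do not use that result, but a reader who accepts it may take $D=1$ throughout.
\end{remark}

\section{Covering lemmas}\label{cover-sec}

The results of this section are purely combinatorial. We begin with the residue classes modulo $W$. It will be important that two of the three sets below are very small.

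\begin{lemma}[A thin basis modulo $W$]\label{modW}
There are sets $B_1,B_2,B_3 \subset (\Z/W\Z)^\times$ such that $B_1+B_2+B_3$ contains every odd class, and such that, for some $R \ll w^3$,
$$ |B_1| = |B_2| = R, \qquad |B_3| \ll W/R^2. $$
\end{lemma}

\begin{proof}
Let $\ell_1 < \ell_2 < \cdots$ be the prime factors of $W$, and let $C$ be a large absolute constant. Put $i_0 := \omega(W)$, and put $i_{j+1} := \lfloor i_j^{3/4} \rfloor$ for as long as $i_j > C$.

Consider one step, with $i = i_j$ and $n = i_{j+1}$, and let $W' := \prod_{n < t \leq i} \ell_t$. All prime factors of $W'$ exceed $n$, and $W' \geq n^3$. As $\ell_t$ is at least the $t$-th prime and $\log\frac43 < \frac12$, the prime number theorem gives $\sum_{\ell|W'} 1/\ell \leq \frac12$ if $C$ is large. So among any $J := 3i$ consecutive integers, at most $J/2+i < J$ have a factor in common with $W'$.

The sets $B_1' := \{1,2,\dots,n\}$ and $B_2' := \{n,2n,\dots,n^2\}$ consist of units modulo $W'$, and their sum is an interval of $n^2$ integers. Let $d := n^2-J$, noting that $J \ll n^{4/3}$. Form $B_3'$ by choosing an integer coprime to $W'$ from each interval $[td,td+J)$ with $0 \leq t < \lceil W'/d \rceil$. The gaps in $B_3'$ modulo $W'$ are less than $d+J = n^2$. Therefore $B_1'+B_2'+B_3' = \Z/W'\Z$, and
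$$ |B_1'||B_2'||B_3'| \leq n^2(W'/d+1) = (1+O(n^{-2/3}))W'. $$

At most $C$ prime factors of $W$ remain after all the steps. They are the smallest primes, so their product is bounded. Modulo this product we take all the units for each of the three sets, and these cover every odd class. Now combine all the sets by the Chinese remainder theorem. The claim follows because $\sum_{j\geq1} i_j^{-2/3} \ll 1$ and $\prod_{j \geq 1} i_j \leq i_0^3 \leq w^3$.
\end{proof}

For the rest of this section, $q$ is a prime and $G := \Z/q\Z$. We are given non-empty sets $T,E \subset G$ and a number $K$ with
\begin{equation}\label{folner}
|E+T-T| \leq K|E|.
\end{equation}
The next lemma produces an economical net in $G$ whose size hardly grows when $T$ is subtracted from it.

\begin{lemma}[Almost invariant nets]\label{net}
Let $1 \leq g \leq q$ be an integer, and suppose that the intervals $a+[0,g)$ with $a \in E$ are pairwise disjoint. Then there is $\Omega \subset G$ with
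$$ \Omega+[0,2g) = G, \qquad |\Omega-T| \leq 2Kq/g. $$
\end{lemma}

\begin{proof}
Choose $x_1,x_2,\dots$ independently and uniformly from $G$. Put $F_i := \bigcup_{j<i}(x_j+E)$ and
$$ \Omega_i := \{ z \in x_i+E+T : z+[0,2g) \not\subset F_i+T+[0,2g) \}, \qquad \Omega := \bigcup_{i \geq 1} \Omega_i. $$
By induction, $(\Omega_1 \cup \dots \cup \Omega_i)+[0,2g) = F_{i+1}+T+[0,2g)$. Hence $\Omega+[0,2g) = G$ almost surely.

If $F_i+T$ meets both $z+(-g,0]$ and $z+(0,g]$, then $F_i+T+[0,2g)$ contains $z+[0,2g)$. Thus every $y \in \Omega_i-T$ lies in $x_i+E+T-T$, and is such that $F_i$ misses at least one of $y+(-g,0]$ and $y+(0,g]$. By the disjointness hypothesis, $x_j+E$ meets a given interval of $g$ elements with probability exactly $\delta := |E|g/q$. Conditioning on $x_i$, we find that the expectation of $|\Omega_i-T|$ is at most $2K|E|(1-\delta)^{i-1}$. The sum of these bounds is $2Kq/g$, so some outcome has both properties.
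\end{proof}

We now construct the digit system. The set $Y$ below plays the role of the lowest digits. Each higher digit is an entire progression, and we will be free to use any one of its elements.

\begin{proposition}[Flexible digits]\label{digits}
Let $h,M_1,M_2$ be positive integers with $h$ even and $hM_1M_2 \leq q$. There are a random set $Y \subset G$ and random families $\mathcal I_1,\mathcal I_2$ of subsets of $G$, with $|\mathcal I_j| \leq M_j$, such that the following statements hold for every $x \in G$.
\begin{itemize}
\item[(i)] Each of the events $x \in Y$ and $x \in Y-T$ has probability at most $12K/(M_1M_2)$.
\item[(ii)] Let $\Sigma_1,\Sigma_2 \subset G$ be fixed sets with at least $\sigma q > 0$ elements each. With probability at least
$$ 1 - \frac{2}{\sigma h} - \frac{|E|^2 hM_1M_2}{q}, $$
there are $I_j \in \mathcal I_j$ meeting $\Sigma_j$, for $j=1,2$, with $x-I_1-I_2 \subset Y$.
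\end{itemize}
\end{proposition}

\begin{proof}
Choose $\lambda \in G \setminus \{0\}$ and $v_1,v_2 \in G$ independently and uniformly. Let $\mathcal I_1$ and $\mathcal I_2$ consist respectively of the progressions
\begin{align*}
I_1(a) &:= v_1 + \lambda(ha+[0,h)) && (0 \leq a < M_1),\\
I_2(a) &:= v_2 + \lambda(hM_1a+[0,h)) && (0 \leq a < M_2).
\end{align*}
Put $g := hM_1M_2/2$. Call $\lambda$ \emph{separating} if the intervals $\lambda^{-1}a+[0,g)$ with $a \in E$ are pairwise disjoint. By a union bound over pairs, this fails with probability at most $2g|E|^2/q$. If it fails, set $Y := \emptyset$.

If $\lambda$ is separating, apply Lemma \ref{net} to $\lambda^{-1}E$ and $\lambda^{-1}T$, and dilate back. This gives a set $\Omega$, depending on $\lambda$ but not on $v_1,v_2$, with $\Omega+\lambda[0,2g) = G$ and $|\Omega-T| \leq 2Kq/g$. Set
$$ Y := \Omega-v_1-v_2+\lambda[-2h,h). $$
Then $|Y| \leq |Y-T| \leq 12Kq/(M_1M_2)$. Averaging over $v_1$ proves (i).

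For (ii), when $\lambda$ is separating we write
$$ x = z+\lambda(t+ha_1+hM_1a_2), \qquad z \in \Omega,\quad 0 \leq t < h,\quad 0 \leq a_j < M_j, $$
in a way that does not depend on $v_1,v_2$. Then $x-I_1(a_1)-I_2(a_2) \subset Y$. For other $\lambda$, put $a_1=a_2=0$. The first term of $I_j(a_j)$ is uniform in $G$ and independent of $\lambda$. Hence any two of its $h$ terms form a uniformly distributed pair of distinct elements of $G$. The variance of $|I_j(a_j) \cap \Sigma_j|$ is therefore at most its mean, and the mean is at least $\sigma h$. By Chebyshev's inequality, the intersection is empty with probability at most $1/(\sigma h)$.
\end{proof}

\section{Basic bounds on prime triples}

The circle method enters only through the following lemma. Put $\kappa := W_0/\phi(W_0)$, so that $L\rho \leq \kappa \ll L\rho$ by \eqref{Dsmall}.

\begin{lemma}[Exponential sum estimate]\label{expsum}
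For $(b,W)=1$, define
$$ f_b(n) := \one_{X < n \leq 9X}\, \one_{n \equiv b\ (W)} \left( \vartheta(n) - \kappa \one_{(n,W_0)=1} \right). $$
Then $\|\hat f_b\|_3 \ll L^{1-1/200} \rho Z^{2/3}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{sup}
\|\hat f_b\|_\infty \ll w^{-1/3} \frac{X}{\phi(W)} = w^{-1/3}L\rho Z.
\end{equation}
Let $Q := \exp(L^{1/4})$, so that $W_0L = Q^{o(1)}$. Call $\alpha$ \emph{major} if it lies within $Q/X$ of a fraction with denominator at most $QW_0$.

Suppose that $\alpha$ is not major. By Dirichlet's theorem, each $\alpha+j/W$ lies within $Q/(rX)$ of a reduced fraction with denominator $r \leq X/Q$, and necessarily $r > Q$. Detect the congruence modulo $W$ by additive characters and apply Vinogradov's estimate \cite[Chapter 25]{davenport}. This shows that $\vartheta$ contributes $O(XL^4Q^{-1/2})$ to $\hat f_b(\alpha)$. The other term is supported on at most $W_0$ progressions of difference $W_0$, and $W_0\alpha$ is at distance at least $W_0Q/X$ from $\Z$. It therefore contributes $O(\kappa X/Q)$. Both bounds are acceptable.

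Now let $\alpha = a/r+\beta$ with $(a,r)=1$, $r \leq QW_0$ and $|\beta| \leq Q/X$. Let $s \leq Q^2$ be the least common multiple of $r$ and $W_0$, and put $F(n) := \one_{n \equiv b\ (W)} e(an/r)$. Let $F_1$ be the average of $F$ over the units modulo $s$. Let $F_2$ be its average over the classes modulo $s$ that are coprime to $W_0$. Let $F_3$ be the average of $\chi F$ over the units modulo $s$ if $\chi$ exists and $r_* | s$, and zero otherwise. Splitting into classes modulo $s$, and using \eqref{pnt} and partial summation, we get
$$ |\hat f_b(\alpha)| \ll X\left(|F_1-F_2| + |F_3| + 1/Q\right). $$
Each average factors over the primes dividing $s$. The factor at $\ell$ has modulus at most $1$, and at most $1/(\ell-1)$ if $\ell | W$.

We have $F_1=F_2$ unless $r$ has a prime factor $\ell > w$. At such a prime the factor of $F_2$ vanishes, and that of $F_1$ is a normalised Ramanujan sum of modulus at most $1/(\ell-1)$. Thus $|F_1-F_2| \ll 1/(w\phi(W))$. At a prime $\ell | D$, the factor of $F_3$ is a normalised Gauss sum for the Legendre symbol, of modulus at most $\sqrt\ell/(\ell-1) \leq \ell^{-1/3}$. Since $(D,W)=1$, and $D \geq w$ when $\chi$ exists, we have $|F_3| \leq w^{-1/3}/\phi(W)$. This proves \eqref{sup}.

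The restriction estimate \cite[Theorem 1.1]{gt}, applied to the single linear form $Wn+b$ with $1 \leq b \leq W$, states that for fixed $t>2$ and large $y \geq W$,
$$ \Big\| \sum_{n \leq y:\ Wn+b \text{ prime}} e(n\alpha) \Big\|_t \ll_t \frac{W}{\phi(W)} \frac{y^{1-1/t}}{\log y}. $$
So if $P$ is the set of primes congruent to $b$ in a subinterval of $(X,9X]$, then
\begin{equation}\label{restrict}
\|\widehat{\one_P}\|_t \ll_t \rho Z^{1-1/t} \qquad (t>2).
\end{equation}
By partial summation and Minkowski's inequality, $\vartheta$ contributes $O(L\rho Z^{3/5})$ to $\|\hat f_b\|_{5/2}$. By M\"obius inversion over the divisors of $(W_0,D)$, the other term of $f_b$ is $\kappa$ times a signed sum of at most $2^{\omega(D)}$ indicators of progressions of length $O(Z)$. By \eqref{Dsmall}, it follows that $\|\hat f_b\|_{5/2} \leq L^{1+o(1)}\rho Z^{3/5}$. Finally, $\|\hat f_b\|_3 \leq \|\hat f_b\|_\infty^{1/6}\|\hat f_b\|_{5/2}^{5/6}$ and $w^{-1/18} = L^{-1/180}$.
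\end{proof}

Call $(b_1,b_2,n)$ \emph{admissible} if $b_1,b_2$ are reduced classes modulo $W$, $n$ is an integer in $(5X,11X]$, and $n-b_1-b_2$ is coprime to $W$. Given such a triple and $p \in P_{b_1}$, put
$$ \Gamma(p) := \{ p' \in P_{b_2} : n-p-p' \text{ is prime} \}. $$
Note that $n-p-p'$ always lies in $(X,9X)$. Call $p$ \emph{typical} for the triple if $|\Gamma(p)| \geq \rho|P_{b_2}|/8$.

\begin{proposition}\label{graph}
The following statements hold for every admissible triple.
\begin{itemize}
\item[(i)] All but $O(L^{-1/200}|P_{b_1}|)$ elements of $P_{b_1}$ are typical.
\item[(ii)] For distinct $p,\tilde p \in P_{b_1}$, we have $|\Gamma(p) \cap \Gamma(\tilde p)| \ll \rho^2|P_{b_2}|$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), let $U$ be the set of elements that are not typical, and let $b := n-b_1-b_2$. Fix $p \in U$. For each $\ell | (W_0,D)$, the Brun--Titchmarsh inequality shows that $\ell | n-p-p'$ for only $O(|P_{b_2}|/\ell)$ primes $p' \in P_{b_2}$. By \eqref{Dsmall}, we have $(n-p-p',W_0)=1$ for at least half of the $p' \in P_{b_2}$. Hence
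$$ \sum_{p' \in P_{b_2}} f_b(n-p-p') \leq 2L \cdot \frac{\rho|P_{b_2}|}{8} - \frac{\kappa|P_{b_2}|}{2} \leq -\frac{L\rho|P_{b_2}|}{4}. $$
Sum over $p \in U$, and use \eqref{Pb}, orthogonality and H\"older's inequality to obtain
$$ |U| L\rho^2 Z \ll \|\widehat{\one_U}\|_4\, \|\widehat{\one_{P_{b_2}}}\|_{12/5}\, \|\hat f_b\|_3. $$
The fourth power of the first norm counts additive quadruples in $U$, so it can only increase when $U$ is replaced by $P_{b_1}$. By \eqref{restrict} and Lemma \ref{expsum}, the right-hand side is $O(L^{1-1/200}\rho^3Z^2)$. This gives (i).

For (ii), let $\ell \leq X^{1/10}$ with $\ell \nmid W$. An element of $\Gamma(p) \cap \Gamma(\tilde p)$ avoids the classes $0$, $n-p$ and $n-\tilde p$ modulo $\ell$. These are distinct unless $\ell$ divides the non-zero integer $\Delta := (n-p)(n-\tilde p)(p-\tilde p)$. Apply the upper bound sieve \cite[Theorem 2.2]{hr} to the integers congruent to $b_2$ in $(X,2X]$. With Mertens' theorem, this gives
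$$ |\Gamma(p) \cap \Gamma(\tilde p)| \ll Z\rho^3 \exp\Big( 2\sum_{\ell | \Delta,\ \ell \nmid W} \frac1\ell \Big). $$
The last sum is at most $\sum_{\ell|D} 1/\ell + \sum_{w < \ell \leq L} 1/\ell + \omega(|\Delta|)/L = O(1)$.
\end{proof}

\begin{corollary}[Expansion]\label{expand}
There is an absolute constant $c_0>0$ with the following property. If $(b_1,b_2,n)$ is admissible and $S \subset P_{b_1}$ contains at least $k/200$ typical primes, then $\bigcup_{p \in S}\Gamma(p)$ has at least $c_0|P_{b_2}|$ elements.
\end{corollary}

\begin{proof}
Take $t := \lfloor \delta k \rfloor$ of the typical primes, where $0 < \delta \leq 1/200$. By inclusion-exclusion and Proposition \ref{graph}(ii), the union of their sets $\Gamma(p)$ has at least $(t\rho/8 - O(t^2\rho^2))|P_{b_2}|$ elements. In view of \eqref{rho}, it suffices to take $\delta$ to be a small absolute constant.
\end{proof}

\section{Prime patterns}

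From now on, fix $B_1,B_2,B_3$ and $R \ll L^{3/10}$ as in Lemma \ref{modW}. Fix also a prime $q$ with $20Z \leq q \leq 40Z$, and let $G := \Z/q\Z$. A bar denotes reduction modulo $q$. Two integers that differ by less than $20X$ and agree modulo both $W$ and $q$ are equal.

A \emph{task} is a triple $(b_1,b_2,n)$ with $b_1 \in B_1$, $b_2 \in B_2$ and $n$ an integer in $(5X,11X]$, such that the class of $n-b_1-b_2$ lies in $B_3$. Every task is admissible. The number of tasks is $O(R^2|B_3|Z) = O(X)$.

\begin{proposition}[Choice of patterns]\label{patterns}
There are an absolute constant $c_1>0$, non-empty sets $T,E \subset G$, and non-empty sets $S_{j,b} \subset P_b$ for $j=1,2$ and $b \in B_j$, with the following properties.
\begin{itemize}
\item[(i)] We have $|S_{j,b}| \leq k$. The set $\Sigma_{j,b} := \{ \tau \in \Z : S_{j,b}+\tau \subset P_b \}$ satisfies $|\overline{\Sigma_{j,b}}| \geq qX^{-1/20}$.
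\item[(ii)] For all but at most $XL^{-12}$ tasks $(b_1,b_2,n)$, the set $n-S_{1,b_1}-S_{2,b_2}$ contains at least $c_1k$ primes.
\item[(iii)] The set $T$ contains every $\overline{S_{1,b_1}+S_{2,b_2}}$. Moreover $|E| \leq L^{O(1)}$ and $|E+T-T| \ll |E|$.
\end{itemize}
\end{proposition}

Note that every element of $\Sigma_{j,b}$ is a multiple of $W$ lying in $(-X,X)$.

\begin{proof}
We will use the following fact. If $\xi$ is a sum of $30$-wise independent indicator variables, with mean $\mu \geq 1$, then
\begin{equation}\label{tail}
\Prob(|\xi-\mu| \geq \mu/2) \ll \mu^{-15}.
\end{equation}
To see this, expand the $30$th central moment. A term vanishes if some index occurs in it exactly once, and the other terms with $t \leq 15$ distinct indices contribute $O(\mu^t)$.

Let $m := \lfloor k/\rho \rfloor$, so that $m+1 \leq L^2$. Let $\psi_1,\psi_2$ be independent, uniformly random polynomials of degree less than $30$ over the field $G$. The values $\psi_j(1),\dots,\psi_j(m)$ are uniform and $30$-wise independent. Put
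$$ S_{j,b} := \{ p \in P_b : \bar p = \psi_j(i) \text{ for some } 1 \leq i \leq m \} $$
and $T := \{\psi_1(i)+\psi_2(i') : 1 \leq i,i' \leq m\}$. With probability $1-O(m^4/q)$, the $m^2$ sums defining $T$ are distinct.

Property (iii) always holds. Indeed, let $d_1,\dots,d_{58}$ be the non-constant coefficients of $\psi_1$ and $\psi_2$. Let $E$ be the set of sums $\sum_t a_td_t$ with integers $|a_t| \leq m^{29}$. Then $T-T \subset E$, and $E+E$ is covered by $2^{58}$ translates of $E$.

For (i), fix $j$ and $b$, and consider the index set $J := \{ 1 \leq i \leq m : \psi_j(i) \in \overline{P_b} \}$. By \eqref{Pb}, the mean of $|J|$ is
\begin{equation}\label{mean}
m|P_b|/q \in [k/50,k/19].
\end{equation}
By \eqref{tail}, we have $1 \leq |J| \leq k$ with probability $1-O(k^{-15})$, and then $1 \leq |S_{j,b}| \leq k$.

Now condition on the non-constant coefficients of $\psi_j$, and partition the $q$ values of the constant term according to the resulting set $J$. There are at most $(m+1)^k \leq X^{1/50}$ cells with $|J| \leq k$. So the probability of landing in such a cell with fewer than $qX^{-1/20}$ elements is at most $X^{-3/100}$. Outside these two exceptional events, there are at least $qX^{-1/20}$ elements $t \in G$ with $\overline{S_{j,b}}+t \subset \overline{P_b}$. For such a $t$ and $p \in S_{j,b}$, let $p^*$ be the element of $P_b$ that reduces to $\bar p+t$. The differences $p^*-p$ lie in $(-X,X)$ and agree modulo $W$ and $q$, so they are all equal. Hence $t \in \overline{\Sigma_{j,b}}$. As there are only $2R$ pairs $(j,b)$, property (i) holds with probability $1-o(1)$.

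For (ii), fix a task. At least half of $P_{b_1}$ is typical, by Proposition \ref{graph}(i). By \eqref{tail} and \eqref{mean}, with probability $1-O(k^{-15})$ the values $\psi_1(i)$ are distinct and $S_{1,b_1}$ contains at least $k/200$ typical primes. Corollary \ref{expand} then shows that $\bigcup_{p \in S_{1,b_1}} \Gamma(p)$ has at least $c_0|P_{b_2}|$ elements. Condition on $\psi_1$ and apply \eqref{tail} to $\psi_2$. With probability $1-O(k^{-15})$, this union contains at least $c_1k$ elements of $S_{2,b_2}$, where $c_1 := c_0/100$. Each of them gives a prime in $n-S_{1,b_1}-S_{2,b_2}$, and these primes are distinct when the sums defining $T$ are distinct. Thus the expected number of exceptional tasks is $O(Xk^{-15}) = o(XL^{-12})$. By Markov's inequality, (ii) also holds with probability $1-o(1)$.
\end{proof}

\section{Sums of three primes}

Fix the sets given by Proposition \ref{patterns}, and put $V := (XL_2^2)^{1/3}$.

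\begin{proposition}\label{random}
There is a random set $\A_X$ of primes in $(X,9X]$, of expected size $O(V)$, such that each odd $N \in (7X,9X]$ is the sum of three elements of $\A_X$ with probability at least $1-X^{-c}$.
\end{proposition}

\begin{proof}
Set
$$ m_1 := k, \qquad m_2 := \lceil L \rceil, \qquad M_j := \left\lceil \frac{V}{Rm_j} \right\rceil, \qquad h := 2\lceil X^{1/10} \rceil. $$
Then $M_j \leq X^{1/3}$, and
\begin{equation}\label{MM}
Rm_jM_j \ll V, \qquad \frac{1}{M_1M_2} \ll \frac{R^2kL}{V^2}.
\end{equation}
Since $q = X^{1-o(1)}$, Proposition \ref{digits} applies with $K=O(1)$. It provides $Y$, $\mathcal I_1$ and $\mathcal I_2$. For $j=1,2$ and $b \in B_j$, form a set $A_{j,b} \subset \Sigma_{j,b}$ as follows: for each $I \in \mathcal I_j$ that meets $\overline{\Sigma_{j,b}}$, take one $\tau \in \Sigma_{j,b}$ with $\bar\tau \in I$. Thus $|A_{j,b}| \leq M_j$. The set $\A_X$ has four parts, and each new random choice below is independent of the earlier ones.

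\emph{Translated patterns.} Include $S_{j,b}+\tau$ for all $j$, $b \in B_j$ and $\tau \in A_{j,b}$. This uses at most $Rk(M_1+M_2) \ll V$ primes.

\emph{Sampled primes.} Consider the primes $p \in (X,9X]$ such that the class of $p$ modulo $W$ lies in $B_3$ and $\bar p \in Y-T$. Include each of them independently with probability $\theta := 12L_2/(c_1k)$. By the Brun--Titchmarsh inequality, Proposition \ref{digits}(i), \eqref{MM} and \eqref{rho}, the expected number included is
$$ \ll \frac{|B_3|\rho Z\theta}{M_1M_2} \ll \frac{X\rho L_2}{R^2k} \cdot \frac{R^2kL}{V^2} \ll \frac{XL_2^2}{V^2} = V. $$

Call a task $(b_1,b_2,n)$ \emph{active} if $\bar n \in Y$. Call it \emph{unfinished} if it is active and $n-S_{1,b_1}-S_{2,b_2}$ contains no sampled prime. When a task is active, every prime in this set is eligible for sampling. So unless it is one of the exceptions in Proposition \ref{patterns}(ii), an active task is unfinished with conditional probability at most $e^{-c_1k\theta} = L^{-12}$. By Proposition \ref{digits}(i) and \eqref{MM}, the expected number of unfinished tasks is
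\begin{equation}\label{unfinished}
\ll \frac{XL^{-12}}{M_1M_2} \ll VR^2kL^{-11} \ll VL^{-9}.
\end{equation}

\emph{Reserves.} Let $u_{j,i}$, for $j=1,2$ and $i \geq 1$, be independent uniform elements of $G$. For each $j$, $b \in B_j$ and $\tau \in A_{j,b}$, take the first $m_j$ indices $i \leq L^3$ for which $\bar\tau+u_{j,i} \in \overline{P_b}$, or all such indices if there are fewer. Include the corresponding primes of $P_b$, which we call the \emph{reserve} of $\tau$. This uses at most $R(m_1M_1+m_2M_2) \ll V$ primes.

\emph{Repairs.} For each unfinished task $(b_1,b_2,n)$ and all $i,i' \leq L^3$, include the prime $p \in (X,9X]$ with
\begin{equation}\label{repair}
p \equiv n-b_1-b_2 \ (W), \qquad \bar p = \bar n-u_{1,i}-u_{2,i'},
\end{equation}
if it exists. There is at most one such prime. By \eqref{unfinished}, the expected number of repairs is $O(VL^{-3})$.

We have shown that $\A_X$ has expected size $O(V)$. Now fix an odd $N \in (7X,9X]$. By Lemma \ref{modW}, we can choose $b_1,b_2$ so that $(b_1,b_2,N)$ is a task. Apply Proposition \ref{digits}(ii) with $x = \bar N$, the sets $\overline{\Sigma_{j,b_j}}$, and $\sigma = X^{-1/20}$. With probability $1-O(X^{-1/20})$, there are $\tau_j \in A_{j,b_j}$ such that $n := N-\tau_1-\tau_2$ has $\bar n \in Y$. Fix such $\tau_1,\tau_2$ without reference to the $u_{j,i}$. Since the $\tau_j$ are multiples of $W$ in $(-X,X)$, the triple $(b_1,b_2,n)$ is an active task.

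If this task is not unfinished, then $n = p_1+p_2+p_3$ with $p_j \in S_{j,b_j}$ for $j=1,2$ and with $p_3$ a sampled prime. Then
$$ N = (p_1+\tau_1)+(p_2+\tau_2)+p_3 $$
is a representation of the required kind.

Suppose instead that the task is unfinished. It suffices to find $p$ in the reserve of $\tau_1$ and $p'$ in the reserve of $\tau_2$ such that $N-p-p'$ is prime. Indeed, that prime lies in $(X,9X]$ and satisfies \eqref{repair} for some $i,i' \leq L^3$, so it belongs to $\A_X$.

Condition on everything except the $u_{j,i}$. The first $m_j$ terms of the infinite sequence $(\bar\tau_j+u_{j,i})_{i \geq 1}$ that lie in $\overline{P_{b_j}}$ give independent uniform samples from $P_{b_j}$, and the samples for $j=1$ and $j=2$ are independent. Each term lies in $\overline{P_{b_j}}$ with probability $\gg \rho$. By Chernoff's inequality, all these samples occur at indices $i \leq L^3$, and so lie in the reserves, with probability $1-O(1/X)$.

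We now use Proposition \ref{graph}(i) for the triple $(b_1,b_2,N)$. Given the earlier samples, each of the $k$ samples from $P_{b_1}$ is a new typical prime except with probability $O(L^{-1/200})$. The probability of obtaining fewer than $k/2$ distinct typical primes is therefore at most
$$ 2^k \left(O(L^{-1/200})\right)^{k/2} \leq X^{-c}, $$
because $kL_2 \gg L$. Outside this event, Corollary \ref{expand} shows that a proportion at least $c_0$ of the $p' \in P_{b_2}$ make $N-p-p'$ prime for one of the samples $p$. The probability that the $m_2$ samples from $P_{b_2}$ miss all such $p'$ is at most $(1-c_0)^L \leq X^{-c_0}$. Adding the failure probabilities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}]
With $c$ as in Proposition \ref{random}, take the union of $\lceil 2/c \rceil$ independent copies of $\A_X$. A given odd $N \in (7X,9X]$ fails to be represented with probability at most $X^{-2}$. So all such $N$ are represented with probability $1-O(1/X)$. By Markov's inequality, the union has $O(V)$ elements with probability at least $1/2$. Hence some outcome has both properties.
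\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_0$ be such that Theorem \ref{scale} holds for all $X \geq X_0$, and put $X_i := (9/7)^iX_0$. Let $\A$ consist of all primes up to $7X_0$, together with the sets provided by Theorem \ref{scale} for $X = X_i$, $i \geq 0$. The intervals $(7X_i,9X_i]$ cover $(7X_0,\infty)$, and Theorem \ref{helf} handles the odd numbers in $(1,7X_0]$. Finally, for $x \geq 3$,
$$ \A(x) \ll 1+\sum_{i:\, X_i < x} X_i^{1/3}(\log\log X_i)^{2/3} \ll x^{1/3}(\log\log x)^{2/3}, $$
as required.
\end{proof}

\begin{remark}
The two factors of $L_2$ in $V^3 = XL_2^2$ have different sources. One is the multiplicity $\theta k$ needed to make unfinished tasks rare. The other is the ratio $m_2/k$ between the size of the larger reserve and the size of a pattern. To attain the order of magnitude in \eqref{lower} by this method, one would have to remove both.
\end{remark}

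\end{document}
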